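\documentclass[12pt]{amsart}

\usepackage{amssymb,amsmath,amsthm}

\def\Md{{\mathcal M}_d(\Delta)}
\def\Ms{{\mathcal M}_{n,d,s}}
\def\rev{<_{\rm rev}}
\def\h{{\rm h}}
\def\t{{\rm t}}
\DeclareMathOperator{\supp}{supp}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Remark}[Theorem]{Remark}

\begin{document}

\title[Gr\"obner basis characterizations]{Gr\"obner basis characterizations for simplicial complexes and pinched Veronese rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the toric ideal of the monomials of degree $d$ supported on the faces of a simplicial complex.
The Gr\"obner basis characterization of chordal comparability graphs, due to Ohsugi and Hibi, is extended to all simplicial complexes.
The extension holds for arbitrary monomial orders exactly when $d\le 3$.
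We also prove that, for $s\ge 2$, the monomials in $n$ variables involving at most $s$ variables
have a quadratic reverse lexicographic Gr\"obner basis for all $d$ if and only if $n\le 2s-2$.
In particular, the pinched Veronese rings in this range are Koszul.
\end{abstract}

\maketitle

\section*{Introduction}

Let $K$ be a field and let $\Omega\subset K[x_1,\ldots,x_n]$ be a set of monomials of the same degree $d\ge 2$.
The {\em toric ideal} $I_\Omega$ is the kernel of the map
$$
K[y_u : u\in\Omega]\longrightarrow K[\Omega],\qquad y_u\longmapsto u .
$$
Our general reference for such ideals is \cite{Sturmfels}.
Two basic questions about $I_\Omega$ are whether quadrics generate it, and whether they form a Gr\"obner basis for a suitable monomial order.
The Koszul property lies between the two:
\begin{eqnarray*}
I_\Omega \mbox{ has a quadratic Gr\"obner basis}
&\Longrightarrow& K[\Omega] \mbox{ is Koszul}\\
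&\Longrightarrow& I_\Omega \mbox{ is generated by quadrics}.
\end{eqnarray*}

Let $\Delta$ be a simplicial complex with vertex set $[n]=\{1,\ldots,n\}$.
We write $\Md$ for the set of monomials $u$ of degree $d$ whose support $\supp u=\{i : x_i \mbox{ divides } u\}$ is a face of $\Delta$.
If the faces of $\Delta$ are the sets with at most $s$ elements, then we denote this set by $\Ms$,
and $PV(n,d,s)=K[\Ms]$ is called a {\em pinched Veronese ring}.
For example, ${\mathcal M}_{3,3,2}$ consists of the nine cubic monomials other than $x_1x_2x_3$.
The closest earlier results are the following.
\begin{enumerate}
\item
If $\Delta$ is the order complex of a poset, then $\Md$ is the set of its multichains with $d$ elements.
Ohsugi and Hibi \cite[Theorem 1.2]{OH} proved that in this case quadratic generation and the existence of a quadratic Gr\"obner basis
are both equivalent to chordality of the comparability graph.
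For $d=2$ they treated all graphs, with strong chordality in place of chordality \cite[Theorem 2.2]{OH}.
\item
Caviglia \cite{Cav} proved that $PV(3,3,2)$ is Koszul.
A computer calculation shows that its toric ideal has no quadratic Gr\"obner basis \cite{CDR}.
Conca, De Negri and Rossi \cite[Question 2.16]{CDR} asked which of the rings $PV(n,d,s)$ are quadratic or Koszul.
\item
The ring $PV(n,n,n-1)$ is Koszul for $n\ge 4$ \cite{Tancer}.
More generally, Vu \cite{Vu} studied the Koszul property when a single monomial is removed from a Veronese ring.
\item
Colarte-G\'omez, Mir\'o-Roig and Nicklasson \cite[Theorem 3.10]{CMN} proved that
$I_\Omega$ is generated by quadrics whenever $\Omega\supset\Ms$ and $n\le 2s-1$.
\end{enumerate}
To our knowledge, for $2\le s<\min\{n,d\}$ the Koszul property of $PV(n,d,s)$ was known only in the cases listed in (2) and (3).

Section 1 removes the poset from the theorem of Ohsugi and Hibi.
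For every $\Delta$ and $d$, their monomial order yields a quadratic Gr\"obner basis, for some labeling of the vertices,
if and only if the $1$-skeleton of $\Delta$ is strongly chordal and all its cliques of size at most $d$ are faces (Theorem \ref{main}).
One would like the same criterion to govern all monomial orders.
We prove that it does if $\Delta$ is flag or $d\le 3$.

Section 2 shows that it does not for any $d\ge 4$.
We construct a quadratic Gr\"obner basis of $I_\Omega$ whenever $\Omega\supset\Ms$ and $n\le 2s-2$ (Theorem \ref{dense}).
This strengthens quadratic generation in (4) to a quadratic Gr\"obner basis, and hence to the Koszul property, in all cases but $n=2s-1$.
For $\Ms$ our order is reverse lexicographic, and for such orders the bound $n\le 2s-2$ is optimal (Theorem \ref{sharp}).

\section{A Gr\"obner basis characterization}

We begin with some terminology and a criterion used in both sections.
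The exponent of $x_i$ in a monomial $u$ is denoted by $u(i)$.
A {\em factorization} of a monomial $\lambda$ is an unordered list $u_1,\ldots,u_r$ of elements of $\Omega$ with product $\lambda$.
We identify it with $y_{u_1}\cdots y_{u_r}$.
Given a monomial order, the smallest factorization of $\lambda$ is called {\em standard}.
The standard factorizations are the monomials outside the initial ideal of $I_\Omega$.
A factorization is {\em pairwise standard} if $y_{u_k}y_{u_\ell}$ is standard for all $k\ne\ell$.
Every standard factorization is pairwise standard.
Hence {\em $I_\Omega$ has a quadratic Gr\"obner basis for the given order if and only if no monomial has two pairwise standard factorizations.}

A total order $\prec$ on $\Omega$ induces the reverse lexicographic order in which $y_u<y_v$ for $u\prec v$.
We say that $u$ {\em precedes} $v$ if $u\prec v$.
If one factorization of $\lambda$ has a factor preceding all factors of another, then it is the smaller of the two.
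In particular, a pair $u\preceq v$ is nonstandard if and only if $uv=u'v'$ for some $u',v'\in\Omega$ with $u'\prec u$.

\begin{Lemma}
\label{criterion}
Consider the reverse lexicographic order induced by $\prec$.
Suppose that, for every pairwise standard factorization $u_1\preceq\cdots\preceq u_r$ with $r\ge 3$,
no element of $\Omega$ dividing $u_1\cdots u_r$ precedes $u_1$.
Then $I_\Omega$ has a quadratic Gr\"obner basis for this order.
\end{Lemma}

\begin{proof}
Two pairwise standard factorizations of the same monomial coincide if $r\le 2$.
If $r\ge 3$, then they have the same first factor by assumption.
Cancel it and use induction on $r$.
\end{proof}

Let $G$ be a graph on $[n]$, and let $N[i]$ consist of $i$ and its neighbors.
The labeling of $G$ is a {\em strong elimination ordering} if
\begin{equation}
\label{seo}
i\le j,\quad k\le\ell,\quad k,\ell\in N[i],\quad k\in N[j]
\quad\Longrightarrow\quad \ell\in N[j].
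\end{equation}
The case $k=i$ shows that $N[i]\cap\{i,\ldots,n\}$ is then a clique.
A graph is {\em strongly chordal} if it admits such a labeling.
A {\em sun} consists of a clique $q_1,\ldots,q_k$ and an independent set $p_1,\ldots,p_k$, with $k\ge 3$,
where the neighbors of $p_i$ are $q_i$ and $q_{i+1}$ (indices modulo $k$).
Farber \cite{Farber} proved that a graph is strongly chordal if and only if it has no induced cycle of length at least $4$ and no induced sun.
A simplicial complex is {\em flag} if every clique of its $1$-skeleton is a face.

Order $\Md$ by letting $u\prec v$ if $u(i)>v(i)$ at the smallest index $i$ where $u$ and $v$ differ.
Let $\rev$ be the induced reverse lexicographic order.
This is the order of \cite{OH}, and it depends on the labeling of the vertices.

\begin{Theorem}
\label{main}
Let $\Delta$ be a simplicial complex with $1$-skeleton $G$, and let $d\ge 2$.
Consider the following conditions:
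\begin{itemize}
\item[{\rm (i)}]
$G$ is strongly chordal, and every clique of $G$ with at most $d$ vertices is a face of $\Delta$;
\item[{\rm (ii)}]
for some labeling, $I_{\Md}$ has a quadratic Gr\"obner basis with respect to $\rev$;
\item[{\rm (iii)}]
$I_{\Md}$ has a quadratic Gr\"obner basis with respect to some monomial order;
\item[{\rm (iv)}]
$I_{\Md}$ is generated by quadratic binomials;
\item[{\rm (v)}]
$G$ is strongly chordal.
\end{itemize}
Then {\rm (i)} $\Longleftrightarrow$ {\rm (ii)} $\Longrightarrow$ {\rm (iii)} $\Longrightarrow$ {\rm (iv)} $\Longrightarrow$ {\rm (v)}.
If $d\le 3$, then {\rm (i)}, {\rm (ii)} and {\rm (iii)} are equivalent.
If $\Delta$ is flag, then all five conditions are equivalent.
\end{Theorem}

Order complexes are flag, and a comparability graph is strongly chordal as soon as it is chordal (see \cite[Section 1]{OH}).
Thus Theorem \ref{main} contains both theorems of \cite{OH} quoted in the introduction.
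The first two parts of the proof adapt the arguments of that paper.

\begin{proof}
Put $\Omega=\Md$.
The implications (ii) $\Longrightarrow$ (iii) $\Longrightarrow$ (iv) are clear, and so is (v) $\Longrightarrow$ (i) for flag complexes.

\medskip

{\bf (i) $\Longrightarrow$ (ii)}
Choose a labeling satisfying (\ref{seo}).
By (i), a monomial of degree $d$ lies in $\Omega$ if and only if its support is a clique.
Let $u_1\preceq\cdots\preceq u_r$ be pairwise standard with product $\lambda$,
and let $i$ and $\ell$ be the smallest and the largest element of $\supp u_1$.
Then $\supp\lambda\subset\{i,\ldots,n\}$.

Let $k\in N[i]$ with $i\le k<\ell$, and suppose that $x_k$ divides $u_p$ for some $p\ge 2$.
The monomial $u_1x_k/x_\ell$ is supported on the clique $N[i]\cap\{i,\ldots,n\}$, and it precedes $u_1$.
Each $j\in\supp u_p$ satisfies $i\le j$ and $k\in N[j]$, so $\ell\in N[j]$ by (\ref{seo}).
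Hence $u_px_\ell/x_k\in\Omega$, and the pair $u_1,u_p$ is nonstandard.
This contradiction shows that $\lambda(k)=u_1(k)$ for all such $k$.

Now suppose that $v\in\Omega$ divides $\lambda$ and precedes $u_1$.
Let $k$ be the first index where $v$ and $u_1$ differ, so that $v(k)>u_1(k)$.
We have $k\ge i$ because $v$ divides $\lambda$, and $k<\ell$ because the degrees agree.
Since $v(i)\ge u_1(i)>0$, we also have $k\in N[i]$.
Therefore $v(k)>\lambda(k)$, which is absurd.
Lemma \ref{criterion} gives (ii).

\medskip

{\bf (iv) $\Longrightarrow$ (v)}
Suppose that the support of a monomial of degree $2d$ contains two nonadjacent vertices $a,b$ and at most one common neighbor of them.
Then the monomial has at most one factorization.
Indeed, $x_a$ and $x_b$ lie in different factors.
This determines the factor in which each variable lies, except for the common neighbor, whose exponents are then fixed by the degrees.

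If $G$ has an induced cycle $1,2,\ldots,k$ with $k\ge 4$, consider
$$
x_1^d\cdot\prod_{i=2}^{k-1}(x_ix_{i+1}^{d-1})
=(x_1^{d-1}x_2)(x_1x_k^{d-1})\prod_{i=3}^{k-1}x_i^d .
$$
The observation applies to any two factors on the left.
For the factors with indices $i<j$, take $a=i$ and $b=j+1$, and note that $2,\ldots,k$ is an induced path.
For $x_1^d$ and the factor with index $i$, take $a=1$ and a vertex $b\in\{i,i+1\}$ not adjacent to $1$.

If $G$ has an induced sun, consider
$$
\prod_{i=1}^k (x_{p_i}^{d-1}x_{q_i})=\prod_{i=1}^k (x_{p_i}^{d-1}x_{q_{i+1}}).
$$
Since $k\ge 3$, at most one of $q_i,q_j$ is adjacent to both $p_i$ and $p_j$ when $i\ne j$.
So the observation again applies to any two factors on the left.

In both cases we get a nonzero binomial in $I_\Omega$ with a term that is not divisible by any term of a nonzero quadratic binomial in $I_\Omega$.
Hence (iv) fails.

\medskip

{\bf (ii) $\Longrightarrow$ (i)}
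We already know that $G$ is strongly chordal.
Suppose that some clique with at most $d$ vertices is not a face, and take a minimal one.
Its size $k$ satisfies $3\le k\le d$.
Only monomials supported on this clique will occur, so we may rename its vertices $1<\cdots<k$, keeping their order.
Such a monomial of degree $d$ lies in $\Omega$ unless it is divisible by $x_1\cdots x_k$.
Put $\alpha=d-k+2\ge 2$ and
$$
u=x_1^{d-1}x_2\ \prec\ v=x_1^{\alpha}x_3\cdots x_k\ \prec\ w=x_k^d .
$$
Only $x_1^d$ precedes $u$.
Since $uv/x_1^d\notin\Omega$ and $x_1^d$ does not divide $uw$, the pairs $u,v$ and $u,w$ are standard.
So is the pair $v,w$, because no divisor of $vw$ precedes $v$.
However,
$$
uvw=x_1^d\cdot(x_1^{\alpha-1}x_k^{d-\alpha+1})\cdot(x_2\cdots x_{k-1}x_k^{\alpha})
$$
is a smaller factorization.
This contradicts (ii).

\medskip

{\bf (iii) $\Longrightarrow$ (i) for $d\le 3$}
Again $G$ is strongly chordal, which settles $d=2$.
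Let $d=3$, and suppose that $\{1,2,3\}$ is a clique but not a face.
We must show that ${\mathcal M}_{3,3,2}$ admits no quadratic Gr\"obner basis.
This was checked by computer \cite{CDR}; here is a direct proof.
Denote the variables $y_u$ for
$$
u=x_1^3,\quad x_3^3,\quad x_1^2x_2,\quad x_2x_3^2,\quad x_1x_2^2,\quad x_2^2x_3,\quad x_1^2x_3,\quad x_1x_3^2
$$
by $X,Z,a,b,a',b',c,c'$, respectively.
Exchanging $x_1$ and $x_3$ gives the symmetry $X\leftrightarrow Z$, $a\leftrightarrow b$, $a'\leftrightarrow b'$, $c\leftrightarrow c'$.
Each of the following sets, and its image under the symmetry, lists all factorizations of a monomial:
\begin{gather*}
\{ab,\,b'c,\,a'c'\},\quad \{Za,\,bc\},\quad \{Za',\,b'c'\},\quad \{Zb',\,b^2\},\\
\{Zc,\,c'^2\},\quad \{XZ,\,cc'\},\quad \{Z^2\},\quad \{bc'\}.
\end{gather*}
Let $<$ be an order as in (iii).
After permuting $x_1,x_2,x_3$, we may assume that $ab$ is standard.
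This assumption is preserved by the symmetry.
We claim that $c'^2$ is nonstandard.

\noindent
{\bf Case 1.} ($Za$ is standard.)
Then $Z^2a$ is pairwise standard.
It has the same product as $bc'^2$, so $c'^2$ is nonstandard.

\noindent
{\bf Case 2.} ($bc$ is standard.)
Multiplying $bc<Za$ by $ab<b'c$ gives $b^2<Zb'$.
Hence $b^2c'$ and $b^2c$ are pairwise standard.
The first has the same product as $Z^2a'$, so $Za'$ is nonstandard and $b'c'$ is standard.
The second has the same product as $b'c'^2$, so $c'^2$ is nonstandard.

Thus $Zc<c'^2$ and, by symmetry, $Xc'<c^2$.
It follows that $XZ<cc'$.
If $Za$ and $Xb$ were both standard, then $Zac$ and $Xbc'$ would be pairwise standard factorizations of $x_1^4x_2x_3^4$.
So by symmetry we may assume that we are in Case 2.
Multiplying $b'c'<Za'$ by $XZ<cc'$ gives $Xb'<a'c$.
Now $Xb'c'$ and $abc$ are pairwise standard factorizations of $x_1^4x_2^2x_3^3$, a contradiction.
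\end{proof}

\section{The toric ideal $I_{\Ms}$ and pinched Veronese rings}

We now turn to complexes that are far from flag.
The following lemma redistributes the variables of a monomial between two factors.

\begin{Lemma}
\label{split}
Let $p,q\ge 1$, and let $\nu$ be a monomial of degree $e+f$ involving at most $p+q-1$ variables.
Suppose that $\nu$ has a divisor of degree $e$ involving at most $p$ variables, and a divisor of degree $f$ involving at most $q$ variables.
Then $\nu=mm'$ with $\deg m=e$, $|\supp m|\le p$ and $|\supp m'|\le q$.
\end{Lemma}

\begin{proof}
List the exponents of $\nu$ as $\nu_1\le\cdots\le\nu_{p+q-1}$, adding zeros if necessary.
The assumptions give
$$
\nu_1+\cdots+\nu_{p-1}\le e\le\nu_q+\cdots+\nu_{p+q-1}.
$$
Let $k\le q$ be the least index with $\nu_k+\cdots+\nu_{k+p-1}\ge e$.
Then $\nu_k+\cdots+\nu_{k+p-2}\le e$, by the first inequality if $k=1$ and by minimality otherwise.
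Let $m$ be the product of the full powers of the $p-1$ variables in positions $k,\ldots,k+p-2$ and of a suitable power of the next variable.
Then $\nu/m$ involves only the other $q$ variables.
\end{proof}

If $\nu$ involves at most $2p$ variables, then its $p$ largest exponents sum to at least half of its degree.
So the first divisor required in Lemma \ref{split} exists whenever $e\le f$ and $|\supp\nu|\le 2p$.
Taking $p=q=s$, we recover the following fact from \cite[Proposition 3.5]{CMN}:
\begin{equation}
\label{normal}
\mbox{if $n\le 2s-1$, every monomial of degree $2d$ factors over $\Ms$.}
\end{equation}

\begin{Theorem}
\label{dense}
Let $s,d\ge 2$ and $n\le 2s-2$.
Then $I_{\Ms}$ has a quadratic Gr\"obner basis with respect to a reverse lexicographic order.
Moreover, if $\Omega$ is any set of monomials of degree $d$ in $x_1,\ldots,x_n$ containing $\Ms$,
then $I_\Omega$ has a quadratic Gr\"obner basis, and $K[\Omega]$ is Koszul.
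\end{Theorem}

\begin{proof}
The second assertion follows from the first.
Compare factorizations over $\Omega$ by the number of factors outside $\Ms$, and break ties by an extension of the order in the first assertion.
By (\ref{normal}), every pair with a factor outside $\Ms$ is nonstandard.
So the pairwise standard factorizations with at least two factors are the same for $\Omega$ as for $\Ms$.

From now on $\Omega=\Ms$.
If $n\le 2$, then Theorem \ref{main} applies to the full simplex.
Hence we may assume that $n\ge 3$, and so $s\ge 3$.

Divide $[n]$ into the {\em blocks} $\{1,2\},\{3\},\ldots,\{n\}$, in this order.
For a monomial $u$ of degree $d$, let $H(u)$ be the first block that meets $\supp u$.
Write $u=u^\h u^\t$, where the {\em head} $u^\h$ is the part of $u$ supported on $H(u)$, and the {\em tail} $u^\t$ is the rest.
We call $u$ {\em light} if $|\supp u^\t|\le s-2$.
Light monomials belong to $\Omega$, and we call the other elements of $\Omega$ {\em heavy}.
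A heavy monomial has $s-1$ variables in its tail and only one in its head.

Define a total order on $\Omega$ by the first of the following rules that distinguishes $u$ from $v$.
We let $u\prec v$ if
\begin{itemize}
\item[(O1)] the block $H(u)$ comes before $H(v)$;
\item[(O2)] $u$ is light and $v$ is heavy;
\item[(O3)] $\deg u^\h>\deg v^\h$;
\item[(O4)] $u(1)>v(1)$;
\item[(O5)] $u(i)<v(i)$ at the largest index $i$ where $u^\t$ and $v^\t$ differ.
\end{itemize}
All tails are monomials in $x_3,\ldots,x_n$, and there are at most $2s-4$ such variables.
Thus Lemma \ref{split}, with $p=s-2$, gives:
\begin{itemize}
\item[($*$)]
Let $\nu$ be a monomial in $x_3,\ldots,x_n$ of degree $e+f$ with $e\le f$, and let $q\in\{s-1,s\}$.
If $\nu$ has a divisor of degree $f$ involving at most $q$ variables,
then $\nu=mm'$ with $\deg m=e$, $|\supp m|\le s-2$ and $|\supp m'|\le q$.
\end{itemize}

\medskip

\noindent
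{\bf Step 1.} {\em If the pair $u\preceq v$ is standard, then $u$ is light.}

Suppose that $u$ is heavy, and put $e=\deg u^\t$.
If $H(v)\ne H(u)$, apply ($*$) to $u^\t v$ with $f=d$ and $q=s$.
This gives a factorization $uv=(u^\h m)\,m'$.
If $H(v)=H(u)$, then $v$ is heavy by (O2), and $e\le\deg v^\t$ by (O3).
Apply ($*$) to $u^\t v^\t$ with $f=\deg v^\t$ and $q=s-1$.
Since $v^\h$ involves one variable, this gives a factorization $uv=(u^\h m)(v^\h m')$.
In both cases $u^\h m$ is light, so it precedes $u$ by (O2), a contradiction.

\medskip

\noindent
{\bf Step 2.} {\em If the pair $u\preceq v$ is standard, $v$ is light and $H(u)=H(v)$, then $u^\t=1$.
If moreover $x_2$ divides $u$, then $x_1$ does not divide $v$.}

Suppose that $x_j$ divides $u^\t$, and put $\delta=\deg v^\h-1$.
By (O3), $\deg(u^\h v^\h)>2\delta$.
Since a block has at most two elements, $u^\h v^\h$ is divisible by $x_i^\delta$ for some $i\in H(u)$.
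The monomial $v'=x_i^\delta x_jv^\t$ has degree $d$ and involves at most $s$ variables.
The quotient $uv/v'=(u^\h v^\h/x_i^\delta)(u^\t/x_j)$ is light and precedes $u$ by (O3), a contradiction.
If $x_2$ divides $u$ and $x_1$ divides $v$, then $ux_1/x_2$ and $vx_2/x_1$ are light, and the former precedes $u$ by (O4).
This is again a contradiction.

\medskip

\noindent
{\bf Step 3.}
We verify the hypothesis of Lemma \ref{criterion}.
Let $u_1\preceq\cdots\preceq u_r$ be pairwise standard, with $r\ge 3$ and product $\lambda$.
By Step 1, $u_1,\ldots,u_{r-1}$ are light.
Suppose that $v\in\Omega$ divides $\lambda$ and precedes $u_1$.
The block $H=H(u_1)$ is the first one meeting $\supp\lambda$.
Hence $H(v)=H$, $v$ is light, and $\deg v^\h\ge\deg u_1^\h$.

\medskip

\noindent
{\bf Case 1.} ($H(u_2)=H$.)
By Step 2, $u_1^\t=1$.
So $v\prec u_1$ can only hold by (O4).
This means that $H=\{1,2\}$, that $x_2$ divides $u_1$, and that $x_1$ divides $u_k$ for some $k\ge 2$.
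By Step 2, $u_k$ is heavy, so $k=r$, and $x_1$ does not divide $u_2$.
Thus $u_2=x_2^\beta u_2^\t$ and $u_r=x_1^\alpha u_r^\t$ with $\alpha,\beta>0$.

If $\alpha\le\beta$, then
$$
u_2u_r=(x_1^\alpha x_2^{\beta-\alpha}u_2^\t)(x_2^\alpha u_r^\t)
$$
is a factorization whose first factor precedes $u_2$ by (O4).
If $\alpha>\beta$, apply ($*$) to $u_2^\t u_r^\t$ with $e=d-\alpha$, $f=d-\beta$ and $q=s-1$.
We get a factorization $u_2u_r=(x_1^\alpha m)(x_2^\beta m')$ whose first factor is light and precedes $u_2$ by (O3).
Either way, the pair $u_2,u_r$ is nonstandard, a contradiction.

\medskip

\noindent
{\bf Case 2.} ($H(u_2)\ne H$.)
Let $V$ be the set of indices after $H$, so that $|V|\le 2s-4$.
The factors $u_2,\ldots,u_r$ are supported on $V$.
The light ones involve at most $s-1$ variables, and a heavy one involves exactly $s$.
Since $v^\h$ divides $u_1^\h$, the two heads are equal, and $v\prec u_1$ holds by (O5).

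Put $m=u_1^\t$, $F=\supp m$ and $j=\max F$.
By (O5), $v^\t$ involves no index larger than $j$, and $v(j)\le m(j)$.
As $v^\t\ne m$ and the degrees agree, $v(i)>m(i)$ for some $i<j$.
So one of $u_2,\ldots,u_r$ involves an index smaller than $j$, and by (O1) $u_2$ does.

For $k\ge 2$, $i\in\supp u_k$ and $\ell\in F$ with $i<\ell$, consider the identity
$$
u_1u_k=(u_1x_i/x_\ell)(u_kx_\ell/x_i).
$$
If the first monomial on the right is light, then it precedes $u_1$ by (O5), so the second cannot lie in $\Omega$.
We use this three times.
\begin{itemize}
\item
Taking $k=2$ and $\ell=j$ shows that $|F|=s-2$.
\item
A heavy $u_k$ would have at least $s+(s-2)-|V|\ge 2$ indices in common with $F$, and these could serve as $i$ and $\ell$.
Hence all $u_k$ are light.
\item
Taking $\ell=j$ now shows that no $u_k$ with $k\ge 2$ involves an index in $F\setminus\{j\}$.
\end{itemize}
Thus $u_2,\ldots,u_r$ are supported on $U=V\setminus(F\setminus\{j\})$, and $|U|\le s-1$.
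The set $D=\{i\in U: i<j\}$ has at most $s-2$ elements.
We claim that, for all $i\in D$ and $\ell\in F$,
\begin{equation}
\label{compare}
u_2(i)\le m(\ell),\quad\mbox{and equality implies } \ell<i .
\end{equation}
If this fails, then we may put
$$
u'=\begin{cases}
u_1\,x_i^{m(\ell)}/x_\ell^{m(\ell)} & \mbox{if } i<\ell \mbox{ and } u_2(i)\ge m(\ell),\\[1mm]
u_1\,x_i^{m(\ell)+1}/(x_\ell^{m(\ell)}x_j) & \mbox{if } \ell<i \mbox{ and } u_2(i)>m(\ell).
\end{cases}
$$
The monomial $u'$ is light, divides $u_1u_2$, and precedes $u_1$ by (O5).
The quotient $u_1u_2/u'$ is supported on $U\cup\{\ell\}$, so it lies in $\Omega$.
This contradiction proves (\ref{compare}).

Since $|D|\le|F|$, it follows that $\sum_{i\in D}u_2(i)\le\deg m<d$.
Hence $u_2$ involves an index $j'\ge j$.
Suppose that some $u_k$ with $k\ge 3$ involves an index $i\in D$.
Then $u_2x_i/x_{j'}$ and $u_kx_{j'}/x_i$ are supported on $U$, hence light.
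Since $\min\supp u_2\le i<j'$, the former precedes $u_2$ by (O3) or (O5), which is impossible.
Therefore $\lambda(i)=u_2(i)$ for all $i\in D$.

Now let $F'=\supp v^\t$, a subset of $F\cup D$.
We have shown that $v(\ell)\le m(\ell)$ for $\ell\in F$, and $v(i)\le u_2(i)$ for $i\in D$.
Since $|F'|\le s-2=|F|$, there is an injection $\varphi\colon F'\setminus F\to F\setminus F'$.
By (\ref{compare}),
$$
\deg v^\t\le\sum_{\ell\in F'\cap F}m(\ell)+\sum_{i\in F'\setminus F}m(\varphi(i))\le\deg m=\deg v^\t .
$$
So equality holds throughout.
It follows that $v$ and $m$ agree on $F'\cap F$, that $\varphi$ is bijective, and, by (\ref{compare}), that $\varphi(i)<i$ for all $i$.
Hence the largest index where $v^\t$ and $m$ differ lies in $F'\setminus F$.
By (O5) this gives $u_1\prec v$, the final contradiction.
\end{proof}

No choice of ordering of the variables $y_u$ extends the first assertion of Theorem \ref{dense} to larger $n$.
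The obstruction comes from the two smallest variables.
It is close in spirit to Berghofer's proof \cite{Berghofer}, by means of ideals with two generators, that $PV(3,3,2)$ has no Koszul filtration.

\begin{Theorem}
\label{sharp}
Let $s\ge 2$, $n\ge 2s-1$ and $d\ge 4s^3$.
Then no reverse lexicographic order gives a quadratic Gr\"obner basis of $I_{\Ms}$.
Consequently, for $s\ge 2$, the ideal $I_{\Ms}$ has a quadratic reverse lexicographic Gr\"obner basis for every $d\ge 2$ if and only if $n\le 2s-2$.
\end{Theorem}

\begin{proof}
By considering only monomials in the first $2s-1$ variables, we may assume that $n=2s-1$.
Let $\prec$ be any total order on $\Omega=\Ms$, with first two elements $u_0\prec u_1$.
Write $u_0=cg$ and $u_1=ch$ with $g$ and $h$ coprime, and put $\gamma=\deg g=\deg h$.
We will find a monomial $\rho$ of degree $2d-\gamma$ that has no decomposition
\begin{equation}
\label{bad}
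\rho=\rho_1\rho_2\quad\mbox{with}\quad g\rho_1,\ h\rho_1,\ \rho_2\in\Omega .
\end{equation}

This suffices.
By (\ref{normal}), $g\rho$ has a standard factorization $v,w$.
If $u_1v=u_0v'$ with $v'\in\Omega$, then $v=g\rho_1$ and $v'=h\rho_1$ for some $\rho_1$, and (\ref{bad}) holds with $\rho_2=w$.
So there is no such $v'$.
In particular $v\ne u_0$, and the pair $u_1,v$ is standard.
The same applies to $w$.
Thus $u_1,v,w$ is pairwise standard and does not contain $u_0$.
But its product is $u_0\cdot h\rho$, which by (\ref{normal}) has a factorization containing $u_0$.
Hence it is not standard.

\medskip

\noindent
{\bf Case 1.} ($\gamma>d/s+2s-1$.)
Choose $\rho$ so that its $2s-1$ exponents differ by at most one.
A divisor of $\rho$ involving at most $s$ variables has degree at most
$$
\frac{s(2d-\gamma)}{2s-1}+s<d .
$$
So $\rho_2$ does not exist.

\medskip

\noindent
{\bf Case 2.} ($\gamma\le d/s+2s-1$.)
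Choose $i\in\supp g$ and $j\in\supp h$, and let $W=[n]\setminus\{i,j\}$.
Put $\rho=x_ix_j\sigma$, where $\sigma$ is supported on $W$ and each of its $2s-3$ exponents is within one of
$\mu=(2d-\gamma-2)/(2s-3)$.
Suppose that (\ref{bad}) holds.

If $\rho_2$ involves both $x_i$ and $x_j$, then it involves at most $s-2$ indices in $W$.
Hence $d\le 2+(s-2)(\mu+1)$, which gives $d\le s(2s-3)$.

Otherwise $\rho_1$ involves $x_i$ or $x_j$, so one of $g\rho_1$ and $h\rho_1$ involves both.
Then $\rho_1$ involves at most $s-2$ indices in $W$, and $\rho_2$ contains the full powers of at least $s-1$ variables from $\sigma$.
Hence $d\ge(s-1)(\mu-1)$, that is,
$$
d\le(s-1)(\gamma+2s-1)\le(s-1)(d/s+4s-2).
$$
This gives $d\le s(s-1)(4s-2)$.
Both bounds contradict $d\ge 4s^3$.
\end{proof}

\begin{Example}
\label{tetra}
Let $\Delta$ be the boundary of a tetrahedron, so that $\Md={\mathcal M}_{4,d,3}$.
For every $d\ge 4$, condition (i) of Theorem \ref{main} fails, while (iii) holds by Theorem \ref{dense}.
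Thus (i) and (iii) are equivalent for all simplicial complexes if and only if $d\le 3$.
\end{Example}

\begin{Example}
\label{ears}
Attach the triangles $\{1,2,5\}$ and $\{1,2,6\}$ to the boundary of the tetrahedron on $\{1,2,3,4\}$.
The $1$-skeleton has the strong elimination ordering $5,6,3,4,1,2$, and all its triangles are faces.
For $d\ge 4$, the two sides of
$$
(x_1x_5^{d-1})(x_1x_6^{d-1})(x_2^2x_3x_4^{d-3})=(x_2x_5^{d-1})(x_2x_6^{d-1})(x_1^2x_3x_4^{d-3})
$$
are the only factorizations of this monomial.
Indeed, $x_5$, $x_6$ and $x_3x_4^{d-3}$ must lie in three different factors, and the last of these cannot contain $x_1x_2$.
Since the two sides have no common factor, $I_{\Md}$ is not generated by quadrics.
So a single missing face of size four is harmless in Example \ref{tetra}, but not here.
\end{Example}

\begin{Remark}
For $d\ge 4$ we do not have a combinatorial description of all non-flag complexes satisfying condition (iii) of Theorem \ref{main}.
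In the boundary case $n=2s-1$, Theorem \ref{sharp} excludes only reverse lexicographic orders.
We leave open whether $PV(2s-1,d,s)$ is always Koszul, and whether other orders give a quadratic Gr\"obner basis when $s\ge 3$.
\end{Remark}

\end{document}
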